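# Bottom-up Mapping of Soft Terms in General Supersymmetric Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the one-loop renormalization group equations of a softly broken supersymmetric gauge theory from low to high energies, for arbitrary complex Yukawa matrices. The MSSM at any $\tan\beta$, with flavour and CP violation, is a special case. The solution is an explicit series which converges throughout the domain free of Landau poles. Its rate is a number $y<1$ which generalizes the ratio of the squared top Yukawa coupling to its fixed point value. We prove that errors in the low energy scalar masses are amplified at most by $1+3y/(1-y)$, whatever the field content, and give a lower bound of the same order. We then derive the general fixed point sum rules. For almost every choice of Yukawa couplings, their violation as $y\to1$ aligns the high energy soft terms with the anomalous dimension matrix or its derivative. The known $1:2:3$ relation is the case of a single coupling.

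## 1 Introduction

A measured superpartner spectrum constrains the mechanism of supersymmetry breaking only after it has been extrapolated to the scale $M$ at which the breaking is transmitted. One needs to know this extrapolation, how much it magnifies errors, and which spectra can come from simple boundary conditions.

Olechowski [1], reporting joint work with Carena, Chankowski, Pokorski and Wagner [2], answered these questions for the MSSM with only the top Yukawa coupling. The answer depends on $y=Y_t/Y_f$, where $Y_t=h_t^2/4\pi$ and $Y_f$ is its quasi fixed point value. The combinations $A_t$ and $m_Q^2+m_U^2+m_{H_2}^2$ are amplified by $1/(1-y)$. As $y\to1$, either two sum rules hold at low energy, or $m_Q^2:m_U^2:m_{H_2}^2\to1:2:3$ at $M$.

Later analytic work added further flavour diagonal couplings. Auberson and Moultaka [3] found an iterative solution and proved its top-down convergence under a sufficient smallness condition. For the bottom-up direction they gave a tower of necessary conditions for the absence of poles, whose limit is exact if the iteration converges. Kazakov and Moultaka [4] extended the iteration to real soft terms and studied the screening of their initial values. Mambrini and Moultaka [5] described the pole free domain by implicit inequalities. Other approaches use numerical reconstruction [6], exact or approximate renormalization group invariants [7], expansions in minimal flavour violation [8], or the stability of true fixed points [9].

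Here we treat an arbitrary cubic superpotential and neglect no Yukawa coupling, mixing angle or phase. We obtain three results which, to our knowledge, are new:

1. a bottom-up series with its exact domain of convergence and an explicit remainder;
2. sharp bounds on the amplification of errors, independent of the number of fields;
3. the general form of the sum rules and of the $1:2:3$ relation.

Generating soft terms from superfield wave functions is a known technique [4,10]. Our additional ingredient is that the upward flow of the wave function matrix is monotone and concave. Related positivity arguments have been used for other matrix equations [11].

Section 2 contains the solution. Section 3 contains the bounds, the sum rules and their form in the MSSM.

## 2 Solutions to the renormalization group equations

Consider $N$ chiral superfields with superpotential $\frac16Y^{ijk}\phi_i\phi_j\phi_k+\frac12\mu^{ij}\phi_i\phi_j$, where $Y\neq0$. The soft terms are $h^{ijk}$, $b^{ij}$, $m^2$ and the gaugino masses $M_a$. The gauge group is anomaly free, has at most one $U(1)$ factor, and its couplings are finite up to $M$. We use the variable $s=\frac1{8\pi^2}\log(Q/Q_0)$. It runs upwards from $0$ at the low scale $Q_0$ to $T$ at $Q=M$, and a dot means $d/ds$.

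All matrices and tensors below are invariant under the gauge group and any imposed symmetry, such as matter parity. The norm $\|X\|$ is the operator norm, and $X\ge0$ means positive semidefinite. We write $X_1,X_2,X_3$ for the action of a matrix on one index of a tensor, and define

$$X\cdot P=(X_1+X_2+X_3)P,\qquad \langle P,P'\rangle^i{}_j=\tfrac12P^{ikl}\,\overline{P'^{jkl}},\qquad \Gamma=\langle Y,Y\rangle .$$

The one-loop equations [12] then read

$$\dot Y=\tfrac12(\Gamma-\mathcal C)\cdot Y,\tag{1}$$

$$\dot h=\tfrac12(\Gamma-\mathcal C)\cdot h+\big(\langle h,Y\rangle+\mathcal C_M\big)\cdot Y,\tag{2}$$

$$\dot m^2=\mathcal L\,m^2+\langle h,h\rangle-\mathcal D,\tag{3}$$

where

$$\mathcal LX=\tfrac12\{\Gamma,X\}+\mathcal JX,\qquad \mathcal JX=2\langle X_2Y,Y\rangle .$$

In terms of the Casimir operators $C_a$,

$$\mathcal C=2\sum_a g_a^2C_a,\qquad \mathcal C_M=2\sum_a g_a^2M_aC_a,\qquad \mathcal D=4\sum_a g_a^2|M_a|^2C_a .$$

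The bilinear $\mu$ obeys eq. (1) with the action on two indices. If there are no gauge singlets, $b$ likewise obeys eq. (2), with $h\to b$ and $Y\to\mu$ outside the round brackets. We shall need the identities

$$\mathcal L1=3\Gamma,\qquad \mathrm{Tr}\,X^\dagger\mathcal LX=\tfrac1{12}\big(|X\cdot Y|^2+|X^\dagger\cdot Y|^2\big)\ge0 .\tag{4}$$

The second shows that $\mathcal L$ is self-adjoint and non-negative.

The $U(1)$ D-term has been left out of eq. (3) because it decouples exactly. For the charge matrix $q$ one has $\mathcal Lq=0$ and $\mathrm{Tr}\,q\langle h,h\rangle=\mathrm{Tr}\,qC_a=0$. Its whole effect is therefore to add $q\,\mathrm{Tr}(qm^2(0))\,[g^2(s)/g^2(0)-1]/\mathrm{Tr}\,q^2$ to $m^2(s)$. Below, $m^2$ excludes this term.

Define the known functions

$$e(s)=\exp\Big(-\int_0^s\mathcal C\Big),\qquad \tilde Y=(e^{1/2})^{\otimes3}Y(0),\qquad S(X,X')=\langle X_2X'_3\tilde Y,\tilde Y\rangle .$$

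Let $\dot V=\frac12\Gamma V$ with $V(0)=1$. Then $Y=V^{\otimes3}\tilde Y$. With $G=V^\dagger V$ and $Z=G^{-1}$ we have $\Gamma=VS(G,G)V^\dagger$, and hence

$$\dot Z=-\lambda\,S(Z^{-1},Z^{-1}),\qquad Z(0)=1 .\tag{5}$$

The physical value is $\lambda=1$, and other positive values rescale $Y(0)$ by $\sqrt\lambda$. The couplings are finite on $[0,T]$ exactly when eq. (5) has a positive definite solution there. Moreover, $V$ equals $Z^{-1/2}$ up to a unitary change of flavour basis, so $Z$ contains all the physical information.

Expanding $Z=Z(0)-\sum_{n\ge1}\lambda^nZ_n$ and $G=\sum_{n\ge0}\lambda^nG_n$ gives the explicit recursion

$$G_0=Z(0)^{-1},\qquad Z_n=\int_0^s\sum_{k+l=n-1}S(G_k,G_l),\qquad G_n=G_0\sum_{k=1}^nZ_kG_{n-k}.\tag{6}$$

We define the proximity to the fixed point by

$$y=\sup_{n\ge1}\|G_n(T)\|^{1/n}.\tag{7}$$

To include the soft terms, make the replacements

$$Y(0)\to Y(0)+zh(0),\qquad g_a^2\to\frac{g_a^2}{1+zM_a+\bar z\bar M_a},\qquad Z(0)\to1-|z|^2m^2(0).\tag{8}$$

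Call the resulting functions $e_z$ and $Z_z$, and define $K$ and $X$ by

$$\hat Z\equiv e\,e_z^{-1}\,VZ_zV^\dagger=1-zK-\bar zK^\dagger-|z|^2X+O(z^2,\bar z^2).\tag{9}$$

**Theorem 1.**

(a) *The Yukawa couplings are finite up to $M$ if and only if $y<1$. The series for $G(T)$ has radius of convergence exactly $1/y$.*

(b) *On $[0,T]$ one has $\|Z_n\|,\|G_n\|\le y^n$. For $y<1$, truncating either series after order $n$ gives an error of at most $y^{n+1}/(1-y)$, and $Z\ge1-y$.*

(c) *For $y<1$, with $U=Ve^{1/2}$,*

$$Y=U^{\otimes3}Y(0),\qquad h=U^{\otimes3}h(0)+K\cdot Y,\qquad m^2=X+KK^\dagger,\tag{10}$$

*and $\mu=U^{\otimes2}\mu(0)$. Without singlets, $b=U^{\otimes2}b(0)+K\cdot\mu$. The series (6) may be expanded in $z,\bar z$ term by term, with error $O(\bar y^{\,n})$ for every $\bar y>y$.*

With the top coupling alone, eq. (5) gives $Z_f=(1-\lambda y)^{c_f/6}$ for $f=Q,U,H_2$, with $c_f=1,2,3$. In this case $y$ is the parameter of ref. [1].

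The proof uses two lemmas. For $P\ge0$, write $X\prec P$ if

$$\begin{pmatrix}P&X\\X^\dagger&P\end{pmatrix}\ge0,$$

or equivalently if $X=P^{1/2}\kappa P^{1/2}$ with $\|\kappa\|\le1$. This implies $\mathrm{Re}\,X\le P$ and $\|X\|\le\|P\|$, where $\mathrm{Re}\,X=\frac12(X+X^\dagger)$. The relation is unaffected by a phase in $X$. It is preserved by sums, tensor products, transposition and maps $X\mapsto BXB^\dagger$.

Regard $\tilde Y/\sqrt2$ as an $N\times N^2$ matrix $B$. Then $S(X,X')=B(X\otimes X')^TB^\dagger$. Hence $S$ preserves both positivity and the relation $\prec$.

**Lemma 1 (comparison).** *Let $\lambda$ be complex, and let $P(s)>0$ satisfy $\dot P\le-|\lambda|S(P^{-1},P^{-1})$ on $[0,T]$. For any initial value with $\mathrm{Re}\,Z(0)\ge P(0)$, the differential equation (5) has a solution on $[0,T]$. It satisfies $Z(0)-Z\prec P(0)-P$ and $\mathrm{Re}\,Z\ge P$.*

*Proof.* If $\mathrm{Re}\,Z\ge P$, then $P^{-1/2}ZP^{-1/2}$ has real part at least $1$. Its inverse is a contraction, so $Z^{-1}\prec P^{-1}$. Therefore

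$$\lambda\int_0^sS(Z^{-1},Z^{-1})\ \prec\ |\lambda|\int_0^sS(P^{-1},P^{-1})\ \le\ P(0)-P(s).$$

The Picard iteration started at the constant $Z(0)$ thus stays in the closed set $\mathrm{Re}\,Z\ge P$. Inversion is Lipschitz on that set, so the iteration converges uniformly. ∎

**Lemma 2 (concavity).** *For $\lambda>0$, the initial values $Z(0)>0$ which give a positive solution on $[0,T]$ form a convex set, and $Z(s)$ is a concave matrix function on this set. At $Z(0)=1$, the matrix $Z(s)$ is also decreasing and concave in $\lambda$.*

*Proof.* The second derivative of $Z^{-1}\otimes Z^{-1}$ in a Hermitian direction $Z^{1/2}HZ^{1/2}$ is congruent to

$$2\,(H^2\otimes1+H\otimes H+1\otimes H^2)\ge0 .$$

So $S(Z^{-1},Z^{-1})$ is convex in $Z$. A convex combination of two solutions can therefore serve as $P$ in Lemma 1, which proves the first statement.

For the second, let $\xi=-\partial_\lambda Z$ and $\eta=-\partial_\lambda^2Z$. The $\lambda$-derivatives of $G$ are $G'=G\xi G$ and $G''=2G\xi G\xi G+G\eta G$, and

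$$\dot\xi=S(G,G)+2\lambda S(G',G),\qquad \dot\eta=4S(G',G)+2\lambda S(G',G')+2\lambda S(G'',G).\tag{11}$$

Both $\xi$ and $\eta$ vanish at $s=0$. Iterating the first equation gives $\xi\ge0$, and iterating the second then gives $\eta\ge0$. ∎

*Proof of Theorem 1.* By Lemma 1 and continuous dependence on parameters, the values $\lambda\ge0$ admitting a positive solution form an interval $[0,\lambda_*)$. It is bounded, because $Z(T)\le1-\lambda Z_1(T)$.

Fix $r<\lambda_*$ and use the solution at $\lambda=r$ as $P$. For $|\lambda|\le r$, Lemma 1 shows that $Z$ and $G$ exist, are holomorphic in $\lambda$, and satisfy $\|1-Z\|\le1$. Cauchy's inequality gives $\|Z_n\|\le r^{-n}$. Next,

$$G+G^\dagger-1=G\,[\,1-(1-Z)(1-Z)^\dagger]\,G^\dagger\ge0 .$$

On the circle $|\lambda|=r$ this matrix has mean $1$ and $n$-th Fourier coefficient $r^nG_n$. Hence $r^nG_n\prec1$. Letting $r\to\lambda_*$ gives $\|Z_n\|,\|G_n\|\le\lambda_*^{-n}$.

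Suppose $G(T)$ stayed bounded along a sequence $\lambda\uparrow\lambda_*$. Then $Z(s)\ge Z(T)$ would be uniformly positive, and a positive solution would exist at $\lambda_*$, which is impossible. So $G(T)$ diverges there, its radius of convergence is $\lambda_*$, and $y=1/\lambda_*$. Concavity between $\lambda=0$ and $\lambda\uparrow1/y$ gives $Z\ge1-y$ at $\lambda=1$. This proves (a) and (b).

For (c), put $\hat h=U^{\otimes3}h(0)$ and $\hat G=\hat Z^{-1}$. Equation (5) becomes

$$\dot{\hat Z}=\tfrac12\{\Gamma,\hat Z\}+(\mathcal C_z-\mathcal C)\hat Z-\big\langle\hat G_2\hat G_3(Y+z\hat h),\,Y+z\hat h\big\rangle .$$

To the order needed,

$$\mathcal C_z-\mathcal C=-z\mathcal C_M-\bar z\mathcal C_M^\dagger+|z|^2\mathcal D,\qquad \hat G=1+zK+\bar zK^\dagger+|z|^2(X+KK^\dagger+K^\dagger K).$$

With $p=\hat h+(K_2+K_3)Y$, the coefficients of $z$ and $|z|^2$ give

$$\dot K=\tfrac12\{\Gamma,K\}+\langle p,Y\rangle+\mathcal C_M,$$

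$$\dot X=\mathcal LX+\mathcal J(KK^\dagger)+\langle p,p\rangle-\mathcal D-\mathcal C_MK^\dagger-K\mathcal C_M^\dagger,$$

with $K(0)=0$ and $X(0)=m^2(0)$.

Set $h=\hat h+K\cdot Y=p+K_1Y$. The first equation says $\dot K+\frac12[K,\Gamma]=\langle h,Y\rangle+\mathcal C_M$. Together with

$$\tfrac{d}{ds}(K\cdot Y)=\tfrac12(\Gamma-\mathcal C)\cdot(K\cdot Y)+\big(\dot K+\tfrac12[K,\Gamma]\big)\cdot Y,\tag{12}$$

this gives eq. (2). The same computation applies to $b$. The equation for $K$ also gives

$$\tfrac d{ds}(KK^\dagger)=\tfrac12\{\Gamma,KK^\dagger\}+\langle h,h\rangle-\langle p,p\rangle+\mathcal C_MK^\dagger+K\mathcal C_M^\dagger .$$

Adding the equation for $X$ yields eq. (3).

Finally, at $z=\bar z=0$ an invertible solution exists on the compact set $0\le s\le T$, $|\lambda|\le1/\bar y$. It therefore extends holomorphically to small independent $z$ and $\bar z$. Cauchy's inequality then gives the last claim. ∎

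## 3 Results of the bottom-up mapping

Let $\Phi_{s,s'}$ be the propagator of $\dot X=\mathcal LX$ from $s'$ up to $s$, and write $\Phi=\Phi_{T,0}$. Equation (3) gives

$$m^2(T)=\Phi\,m^2(0)+\int_0^T\Phi_{T,s}\big(\langle h,h\rangle-\mathcal D\big)\,ds .\tag{13}$$

The same propagator governs trilinear terms of the form $h=A\cdot Y$. In the MSSM with invertible Yukawa matrices this form is fully general, since $A$ may be chosen to act on the $SU(2)$ singlets. By eq. (12) the form is preserved by the running, with $\dot A=\mathcal LA+\mathcal C_M$. Thus

$$A(T)=\Phi A(0)+\int_0^T\Phi_{T,s}\,\mathcal C_M\,ds .\tag{14}$$

The norm $\|\Phi\|=\max\|\Phi X\|/\|X\|$ is the largest factor by which an error in $m^2(0)$ or $A(0)$ is magnified in the same quantity at $M$, the other inputs being fixed.

Let $\omega_+(s)$ and $\omega_-(s)$ be the largest and smallest values of $\mathcal C_i+\mathcal C_j+\mathcal C_k$ over the triples of representations coupled by $Y$. Define

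$$F_\pm=\int_0^Tds\,\exp\int_s^T\omega_\pm .\tag{15}$$

These numbers depend on the gauge couplings and representations, but not on the sizes of the Yukawa couplings.

**Theorem 2.** *Let $y<1$.*

(a) *The maps $\Phi_{s,s'}$ preserve positivity and the relation $\prec$. In particular $\|\Phi\|=\|\Phi1\|$.*

(b) *One has $\Phi1=1+3R$, where*

$$F_-\Gamma(T)\le R\le F_+\Gamma(T).\tag{16}$$

(c) *The amplification factor satisfies*

$$1+\frac{F_-}{F_+}\,\frac y{1-y}\ \le\ \|\Phi\|\ \le\ 1+\frac{3y}{1-y}.\tag{17}$$

*Neither numerical coefficient can be improved in general.*

*Proof.* (a) Substituting $X=V\,\delta Z\,V^\dagger$ turns $\dot X=\mathcal LX$ into

$$\delta\dot Z=2S(G\,\delta Z\,G,\,G),\tag{18}$$

which is the linearization of eq. (5). Every term of its iterated solution preserves positivity and $\prec$. So $X\prec1$ implies $\Phi X\prec\Phi1$, which gives the norm.

(b) By eq. (4), $R$ is the value at $T$ of the solution of $\dot R=\mathcal LR+\Gamma$ with $R(0)=0$. By eq. (1),

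$$\dot\Gamma=\mathcal L\Gamma-\Omega,\qquad \Omega=\langle\mathcal C\cdot Y,Y\rangle .\tag{19}$$

Decompose $Y$ according to the representations carried by its three indices. Cross terms in $\Gamma$ and $\Omega$ vanish by Schur's lemma, so $\omega_-\Gamma\le\Omega\le\omega_+\Gamma$.

Let $\dot f_\pm=1+\omega_\pm f_\pm$ with $f_\pm(0)=0$, so that $f_\pm(T)=F_\pm$. Then

$$\Big(\frac d{ds}-\mathcal L\Big)(f_\pm\Gamma-R)=f_\pm\,(\omega_\pm\Gamma-\Omega).$$

The right side is non-negative for the upper sign and non-positive for the lower. Part (a) now gives eq. (16).

(c) Comparison with eq. (11) shows that $R=V\xi V^\dagger$ at $\lambda=1$. For $1<\lambda<1/y$, concavity gives, at $s=T$,

$$0<Z(\lambda)\le Z(1)-(\lambda-1)\,\xi(1).$$

Multiplying by $V$ and $V^\dagger$ yields $(\lambda-1)R\le1$. Hence $R\le y/(1-y)$, which is the upper bound.

For the lower bound, let $\nu(\lambda)=\|\Gamma(T)\|$. This is the least number with $\lambda S(G,G)\le\nu Z$ at $s=T$. Applied at general $\lambda$, eq. (16) says $\lambda\xi\le F_+\nu Z$. Thus for $\lambda\ge1$,

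$$Z(\lambda)\ge e^{-I}Z(1),\qquad I=F_+\int_1^\lambda\nu(\lambda')\,\frac{d\lambda'}{\lambda'} .$$

It follows that $\nu(\lambda)\le\lambda e^{3I}\nu(1)$, so that $dI/d\lambda\le F_+\nu(1)e^{3I}$. Integrating,

$$e^{-3I}\ge1-3F_+\nu(1)(\lambda-1).$$

Since $G(T)$ diverges at $\lambda=1/y$, the right side cannot be positive there. Combining this with eq. (16) and the upper bound on $R$, we obtain

$$\frac{y}{3F_+(1-y)}\le\|\Gamma(T)\|\le\frac{y}{F_-(1-y)}.\tag{20}$$

The left inequality and eq. (16) give the lower bound in eq. (17).

For sharpness, take theories without gauge interactions, so that $F_-=F_+$. The superpotential $\phi^3$ has $Z=(1-\lambda y)^{1/3}$ and attains the lower bound. The superpotential $\phi_0\sum_{i=1}^n\phi_i\phi_i'$ has $Z_{\phi_0}=(1-\lambda y)^{n/(n+2)}$. Its amplification factor is $1+\frac{3n}{n+2}\frac y{1-y}$, which approaches the upper bound as $n\to\infty$. ∎

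Part (a) also bounds individual matrix elements. If $\|\delta m^2(0)\|\le\sigma$, then $\delta m^2(T)\prec\sigma(1+3F_+\Gamma(T))$. One evolution of the Yukawa couplings thus bounds the errors in all flavour conserving and flavour violating entries.

We turn to the sum rules. For a family of matrices $\rho_s$, define

$$\Delta_A=\mathrm{Tr}\,\rho_0A(0)+\int_0^T\mathrm{Tr}\,\rho_s\,\mathcal C_M\,ds,\tag{21}$$

$$\Delta_{m^2}=\mathrm{Tr}\,\rho_0m^2(0)+\int_0^T\mathrm{Tr}\,\rho_s\big(\langle h,h\rangle-\mathcal D\big)\,ds .\tag{22}$$

At any $y<1$, choose a unit vector $v$ with $v^\dagger(\Phi1)v=\|\Phi\|$, and define $\rho_s$ by

$$\mathrm{Tr}\,\rho_sX=3\,v^\dagger(\Phi_{T,s}X)\,v/\|\Phi\| .$$

Then $\rho_s\ge0$ and $\mathrm{Tr}\,\rho_0=3$. Equations (13), (14) and (17) give

$$|\Delta_A|\le\frac{3F_+}{F_-}(1-y)\|A(T)\|,\qquad |\Delta_{m^2}|\le\frac{3F_+}{F_-}(1-y)\|m^2(T)\|.\tag{23}$$

These are necessary conditions on the low energy spectrum for boundary values of a given size, universal or not. They hold for all Yukawa couplings with $y<1$.

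In the limit $y\to1$ the weights have a geometrical meaning. Fix low energy couplings $Y_*$ with $y=1$. Let $\lambda_*(Z(0))$ be the critical value of $\lambda$ for a general initial value $Z(0)>0$. It is homogeneous of degree three and, by Lemma 1, non-decreasing. By Lemma 2 its superlevel sets are convex, so $\lambda_*^{1/3}$ is concave.

Call $Y_*$ *regular* if $\lambda_*$ is differentiable at $Z(0)=1$. In that case

$$\lambda_*(1+X)=1+\mathrm{Tr}\,\rho X+o(\|X\|),\qquad \rho\ge0,\qquad \mathrm{Tr}\,\rho=3 .\tag{24}$$

Thus $\rho$ is the normal to the boundary of the pole free domain, in the directions generated by field redefinitions.

Almost every direction in the space of Yukawa couplings is regular. Indeed, the direction of $B^{\otimes3}Y_*$ is regular exactly when $\lambda_*$ is differentiable at $(B^\dagger B)^{-1}$. By concavity this holds for almost every invertible $B$. Invertible linear maps preserve sets of measure zero, so Fubini's theorem gives the claim.

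From now on $\rho_s$ is the solution of $\dot\rho_s=-\mathcal L\rho_s$, $\rho_0=\rho$, along the trajectory of $Y_*$. The quantities (21) and (22) are evaluated on that trajectory.

**Theorem 3.** *Let $Y_*$ be regular, $Y(0)=\sqrt y\,Y_*$ and $\epsilon=1-y\to0$. Let $h=A\cdot Y$, and let $A(0)$, $m^2(0)$ and $M_a(0)$ have finite limits. There is a constant $\bar F\in[F_-,F_+]$, independent of the soft terms, such that at the scale $M$*

$$\Phi X=\bar F\,\mathrm{Tr}(\rho X)\,\Gamma+o(\epsilon^{-1})\quad\text{for every fixed }X,\tag{25}$$

$$A=\bar F\Delta_A\,\Gamma+o(\epsilon^{-1}),\qquad m^2=\bar F^2|\Delta_A|^2\,\mathcal L\Gamma+o(\epsilon^{-2}).\tag{26}$$

*If $A(T)$ stays bounded, then $\Delta_A=0$ and*

$$m^2=\bar F\Delta_{m^2}\,\Gamma+o(\epsilon^{-1}).\tag{27}$$

By eqs. (20) and (4), $\Gamma(T)$ is exactly of order $\epsilon^{-1}$ and $\mathcal L\Gamma(T)$ is exactly of order $\epsilon^{-2}$. The displayed terms therefore dominate whenever their coefficients are non-zero.

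*Proof.* Put $d(s)=\epsilon+T-s$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\epsilon$ and $s$.

*Step 1: uniform bounds.* Let $n=\mathrm{Tr}\,\Gamma$ and $\bar\omega=\max\omega_+$. Equations (4) and (19) give $\dot n\ge3n^2/N-\bar\omega n$. Hence

$$\frac1{n(s)}\ge e^{-\bar\omega T}\Big[\frac1{n(T)}+\frac3N(T-s)\Big].$$

Use eq. (20) for $n(T)$, and apply Theorem 2(a,b) on the interval $[s',s]$. With eq. (14) this gives

$$\|\Gamma(s)\|\lesssim\frac1{d(s)},\qquad \|\Phi_{s,s'}\|\lesssim\frac{d(s')}{d(s)},\qquad \|A(s)\|\lesssim\frac1{d(s)} .\tag{28}$$

In particular, the trajectory of $Y_*$ exists for all $s<T$, and all running parameters converge at each fixed $s<T$.

*Step 2: only one direction is fully amplified.* Let $X$ be Hermitian with $\mathrm{Tr}\,\rho X=0$, and fix $L>0$. By eq. (24), $\lambda_*(1\pm L\epsilon X)>1-\epsilon$ for small $\epsilon$. Both initial values $1\pm L\epsilon X$ therefore give positive solutions up to $T$.

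By Lemma 2 these solutions lie below the tangent approximations $Z\pm L\epsilon\,\delta Z$, where $\delta Z$ solves eq. (18) with $\delta Z(0)=X$. Multiplying by $V$ and $V^\dagger$ gives $1\pm L\epsilon\,\Phi X>0$. Since $L$ is arbitrary, $\Phi X=o(\epsilon^{-1})$. By linearity and $\Phi1=1+3R$, every $X$ obeys

$$\Phi X=\mathrm{Tr}(\rho X)\,R+o(\epsilon^{-1}).$$

The error is uniform for bounded $X$, because the space of matrices is finite dimensional.

*Step 3: source terms.* For fixed $s<T$ we have $\Phi_{T,s}=\Phi\,\Phi_{s,0}^{-1}$, and $\mathcal L$ is self-adjoint. Hence

$$\Phi_{T,s}X=\mathrm{Tr}(\rho_sX)\,R+o(\epsilon^{-1}).$$

In particular, the weights used in eq. (23) converge to the present $\rho_s$.

Let $J(s)$ be a pointwise convergent source with $\|J\|\lesssim1/d$. By eq. (28), $\epsilon\,\Phi_{T,s}J$ is uniformly bounded. Since $\epsilon\|R\|$ is bounded away from zero, $\mathrm{Tr}\,\rho_sJ$ is bounded on the limiting trajectory as well. Dominated convergence gives

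$$\int_0^T\Phi_{T,s}J\,ds=R\int_0^T\mathrm{Tr}\,\rho_sJ\,ds+o(\epsilon^{-1}).\tag{29}$$

Taking $J=-\Omega$ in eq. (19) shows that $\Gamma(T)$ is a constant multiple of $R$, up to $o(\epsilon^{-1})$. By eq. (16), $R=\bar F\Gamma(T)+o(\epsilon^{-1})$ with $F_-\le\bar F\le F_+$. This proves eq. (25). Taking $J=\mathcal C_M$ proves the first relation in eq. (26).

*Step 4: masses driven by trilinear terms.* Put $a=\bar F\Delta_A$ and $B=A-a\Gamma$. Then $\dot B=\mathcal LB+\mathcal C_M+a\Omega$ and $B(T)=o(\epsilon^{-1})$.

By eq. (4), downward evolution with $\mathcal L$ does not increase the Hilbert–Schmidt norm. The source contributes only $O(\log\epsilon^{-1})$. So $\|B(s)\|\le\delta/\epsilon$ for all $s$, with $\delta\to0$. Together with $\|B\|\lesssim1/d$, this gives $\|B\|\lesssim\sqrt{\delta/(\epsilon d)}$.

Now differentiate $\mathcal L\Gamma=\langle\Gamma\cdot Y,Y\rangle$ and take the Hermitian part, using the identity

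$$\langle\Gamma\cdot P,Y\rangle=\langle P,\Gamma\cdot Y\rangle+[\Gamma,\langle P,Y\rangle]$$

with $P=\Gamma\cdot Y$. The commutator is anti-Hermitian and drops out. One finds

$$\Big(\frac d{ds}-\mathcal L\Big)\mathcal L\Gamma=\langle\Gamma\cdot Y,\Gamma\cdot Y\rangle+O(d^{-2}),$$

where the last term collects the gauge contributions.

The difference $E=m^2-|a|^2\mathcal L\Gamma$ therefore obeys $\|\dot E-\mathcal LE\|\lesssim(\|B\|+1)/d^2$. By eq. (28),

$$\|E(T)\|\lesssim\frac1\epsilon+\frac1\epsilon\int_0^T\frac{\|B\|+1}{d}\,ds\lesssim\frac{\log\epsilon^{-1}}{\epsilon}+\frac{\sqrt\delta}{\epsilon^2}=o(\epsilon^{-2}).$$

This completes eq. (26).

*Step 5: bounded trilinear terms.* If $A(T)$ is bounded, eq. (26) forces $\Delta_A=0$. The same contraction property makes $A(s)$ uniformly bounded, so $\|\langle h,h\rangle\|\lesssim1/d$. Applying eq. (29) to eq. (13) gives eq. (27). ∎

Bounded boundary values thus require $\Delta_A=\Delta_{m^2}=0$. If $\Delta_A\ne0$, the leading terms are $h=a\,\Gamma\cdot Y$ and $m^2=|a|^2\dot\Gamma$. This is the Yukawa part of the anomaly mediated trajectory [13], with effective gravitino mass $16\pi^2|a|$. Here it arises from generic low energy data, whatever the true mechanism of mediation.

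Regularity cannot be dropped from Theorem 3. If two decoupled sectors become critical together, $\lambda_*$ has a corner and two independent directions are amplified by $1/\epsilon$. Theorems 1 and 2 and eq. (23) still apply there.

In the MSSM, with quark doublet indices labelling the rows of $Y_u$ and $Y_d$,

$$\Gamma_Q=Y_uY_u^\dagger+Y_dY_d^\dagger,\qquad \Gamma_U=2Y_u^T\bar Y_u,\qquad \Gamma_{H_2}=3\,\mathrm{Tr}\,Y_uY_u^\dagger,$$

and similarly for the other fields. With $g_1$ in GUT normalization and $g_1^2<4g_3^2$,

$$\omega_+=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad \omega_-=3g_2^2+\tfrac95g_1^2 .$$

Hence $F_-/F_+\ge[\alpha_3(M)/\alpha_3(Q_0)]^{16/9}$. If the lepton Yukawa couplings are neglected, then $\omega_+-\omega_-=\frac25g_1^2$ and

$$F_-/F_+\ge[\alpha_1(Q_0)/\alpha_1(M)]^{2/33}.$$

This exceeds $0.94$ when $\alpha_1(Q_0)/\alpha_1(M)\ge0.4$, as is the case up to the unification scale. Equation (16) then fixes the whole matrix $R$ in terms of $\Gamma(T)$ to within 6%, for any $\tan\beta$ and any quark mixing.

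For third generation couplings and diagonal soft terms, eq. (24) gives

$$\mathrm{Tr}\,\rho\,m^2=n_t(m_Q^2+m_U^2+m_{H_2}^2)+n_b(m_Q^2+m_D^2+m_{H_1}^2)+n_\tau(m_L^2+m_E^2+m_{H_1}^2).$$

The weights $n_k=\partial\log y/\partial\log h_k^2$ are non-negative and sum to one. When a sum rule is violated, eqs. (26) and (27) both give the leading ratios in Table 1.

| Couplings dominant at $M$ | Squared masses | Ratio |
|---|---|---|
| $h_t$ | $Q:U:H_2$ | $1:2:3$ |
| $h_b$ | $Q:D:H_1$ | $1:2:3$ |
| $h_\tau$ | $L:E:H_1$ | $1:2:1$ |
| $h_t\simeq h_b$ | $Q:U:D:H_1:H_2$ | $2:2:2:3:3$ |

*Table 1: High energy mass ratios at regular points of the MSSM fixed point surface.*

With the top coupling alone, $\lambda_*$ is smooth, $F_-=F_+$, and $\bar F\Gamma_f=\frac{c_f}6\frac y{1-y}$. Equations (26) and (27) then reduce to

$$m_f^2\simeq\frac{c_f}6\frac{|\Delta_A|^2}{(1-y)^2},\qquad m_f^2\simeq\frac{c_f}6\frac{\Delta_{m^2}}{1-y},$$

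which is the behaviour found in refs. [1,2].

## 4 Conclusions

The bottom-up mapping of refs. [1,2] extends to arbitrary supersymmetric Yukawa sectors and is still controlled by one number $y$. This number decides whether a Landau pole occurs below $M$ and sets the convergence rate of the solution. It also fixes the amplification of errors within the sharp bounds (17). For almost every choice of couplings, the fixed point sum rules are determined by the normal to the pole free domain. Their violation aligns the high energy soft terms with $\Gamma$ or $\dot\Gamma$.

All statements concern the one-loop equations without intermediate thresholds. Theorems 1 and 2 and eq. (23) hold at every $y<1$. Theorem 3 describes the limit $y\to1$ for trilinear terms of the form $A\cdot Y$. Its physical use, like that of the original $1:2:3$ relation, requires the couplings at $M$ to be large but still perturbative.
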